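\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
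\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The two obstructions to solvability in fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $p\geq 5$, a saturated fusion system over a finite $p$-group is solvable if and only if it involves neither of two explicit fusion systems. These are defined over groups of order $p^3$ and $p^4$ and come from $\PSL_3(p)$ and $\PSp_4(p)$. In particular, one of them occurs in every non-abelian simple fusion system and in every exotic fusion system. The result is a counterpart of Thompson's theorem on minimal simple groups. Its proof rests on a theorem, valid for all odd primes, which produces weakly closed abelian subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The local theory of fusion systems aims to reduce questions about saturated fusion systems to simple ones, and then to understand these. Good tools exist for the first task. Components and the generalized Fitting subsystem were introduced by Aschbacher \cite{Asc11}, and Grazian and Henke \cite{GH} describe how a locality is built from a kernel and a finite group. The second task is much harder at odd primes, where exotic simple fusion systems are plentiful.

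\smallskip

For finite groups, an early step in the second task was Thompson's determination of the minimal simple groups \cite{Tho68}. It gives a list of groups such that a finite group is solvable exactly if it involves none of them. In this paper we prove a theorem of this kind for fusion systems. For every prime $p\geq 5$, the list has just two members.

\smallskip

\textbf{Throughout, $p$ is an odd prime and $\F$ is a saturated fusion system over a finite $p$-group $S$.}

\smallskip

Our notation for fusion systems is that of \cite[Part~I]{AKO}, but maps act on the right.

\begin{defn}
We call $\F$ \emph{solvable} if there is a series $1=T_0\leq T_1\leq\dots\leq T_n=S$ of strongly $\F$-closed subgroups with abelian factors.
\end{defn}

This is equivalent to the notions studied in \cite{Asc11} and \cite{Cra10}. Thus, $\F$ is solvable precisely if all its composition factors are fusion systems of groups of order $p$.

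\subsection{The two obstructions}

\begin{defn}\label{D:AB}~
\begin{itemize}
\item Let $D$ be extraspecial of order $p^3$ and exponent $p$, and let $V_1\neq V_2$ be maximal subgroups of $D$. Write $\A$ for the fusion system over $D$ generated by $\SL(V_1)$ and $\SL(V_2)$.
\item Let $V$ be the $3$-dimensional simple $\Fp\SL_2(p)$-module, let $\Omega\cong\PSL_2(p)$ be the induced subgroup of $\GL(V)$, and let $b\in\Omega$ have order $p$. Set $D:=V\rtimes\gen{b}$ and $X:=[V,b]\gen{b}$, so that $X$ is extraspecial of order $p^3$. Write $\B$ for the fusion system over $D$ generated by $\Omega\leq\Aut(V)$ and $C_{\Aut(X)}(Z(X))$.
\end{itemize}
\end{defn}

The two groups $D$ are Sylow $p$-subgroups of $\PSL_3(p)$ and $\PSp_4(p)$. The fusion systems $\A$ and $\B$ are generated by the groups $O^{p'}(\Aut_G(E))$, where $G$ is the respective simple group and $E$ runs over its two essential subgroups. They are not saturated.

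\begin{defn}\label{D:Involve}
Let $\X\in\{\A,\B\}$ be defined over $D$. Then $\F$ \emph{involves} $\X$ if there are subgroups $N\unlhd P\leq S$ and an identification $P/N=D$ with the following property: each automorphism of a subgroup $P_0/N$ listed in Definition~\ref{D:AB} is induced by an element of $\Aut_\F(P_0)$ which normalizes $N$. If we can choose $N=1$, then $\F$ \emph{contains} $\X$.
\end{defn}

\begin{Th}\label{T:Main}
Let $p\geq 5$. Then $\F$ is solvable if and only if $\F$ involves neither $\A$ nor $\B$.
\end{Th}

Neither obstruction can be omitted (Remark~\ref{R:Sharp}). The theorem should be compared with Glauberman's $ZJ$-theorem \cite{Gla68} and its version for fusion systems due to Kessar and Linckelmann \cite{KL}. These show that a $\mathrm{Qd}(p)$-free fusion system is solvable, where $\mathrm{Qd}(p)=(C_p\times C_p)\rtimes\SL_2(p)$. That condition is not necessary, since the fusion system of $\mathrm{Qd}(p)$ is itself solvable. Theorem~\ref{T:Main} replaces it by one which is both necessary and sufficient.

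\subsection{Weakly closed abelian subgroups}
The main step towards Theorem~\ref{T:Main} is the following result. It holds also for $p=3$, and its proof is elementary.

\begin{Th}\label{T:WeaklyClosed}
If $\F$ does not contain $\A$, then $\Omega_1(Z(S))$ lies in an elementary abelian subgroup of $S$ which is weakly closed in $\F$.
\end{Th}

\subsection{Consequences}
For the definition of a linking locality we refer to \cite{GH}.

\begin{Cor}\label{C:Main}
Let $p\geq 5$.
\begin{itemize}
\item[(a)] If $\F$ involves neither $\A$ nor $\B$, then $\F$ is constrained and thus realized by a finite group. Moreover, every linking locality over $\F$ is a finite group.
\item[(b)] If $\F$ is exotic, or if $O_p(\F)=1\neq S$, then $\F$ involves $\A$ or $\B$.
\item[(c)] Suppose that $O_p(\F)=1\neq S$ and that $N_\F(N)$ is solvable for every fully normalized subgroup $N\neq 1$. Then $\F$ contains $\A$ or $\B$.
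\end{itemize}
\end{Cor}

\begin{Rem}
Fusion systems as in Corollary~\ref{C:Main}(c) are analogues of Thompson's $N$-groups. They were classified for $p=2$ by Aschbacher \cite{Asc16}, and Henke \cite{Hen11} studied those with a unique maximal parabolic subsystem. Building on \cite{DS}, van Beek \cite{vB} classified fusion systems generated by two $\Aut_\F(S)$-invariant essential subgroups, under a hypothesis on composition factors. Those results determine much more of the structure than Theorem~\ref{T:Main} does. On the other hand, Theorem~\ref{T:Main} makes no assumption on the local subsystems or the essential subgroups, and its proof uses none of these classifications.

\smallskip

Several of our methods have earlier sources. Lemma~\ref{L:RankOne} belongs to the circle of ideas in \cite{Gla72}. Building a normal abelian subgroup by repeated normal closures is due to Stellmacher \cite{Ste90}. The proof of Lemma~\ref{L:Closure} is modelled on the $L$-Lemma of \cite{PPS}. The configuration in Proposition~\ref{P:NotNormal} is the case $b=1$ of the amalgam method (cf.\ \cite{MSS}), and one of its subcases resembles the pearls of \cite{Gra18}.

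\smallskip

The classification of finite simple groups enters only through Theorem~\ref{T:Known}(b). The assumption $p\geq5$ is needed only in Section~\ref{S:Cubic}. We do not settle whether Theorem~\ref{T:Main} holds for $p=3$.
\end{Rem}

\subsubsection*{Organization of the paper}
Section~\ref{S:Quadratic} contains a lemma on quadratic action, which is used in Section~\ref{S:WeaklyClosed} to prove Theorem~\ref{T:WeaklyClosed}. Section~\ref{S:Cubic} treats certain groups acting cubically. Theorem~\ref{T:Main} and Corollary~\ref{C:Main} are proved in Section~\ref{S:Proofs}.

\section{Quadratic action}\label{S:Quadratic}

All modules are finite-dimensional over $\Fp$. An element or subgroup $A$ acts \emph{quadratically} on $V$ if $[V,A,A]=0$. The \emph{natural module} for $\SL_2(p)$ is the $2$-dimensional simple module.

\begin{definition}
Let $A$ be a $p$-subgroup of a finite group $L$. Then $L$ is called \emph{$A$-minimal} if $A$ lies in a unique maximal subgroup $L_0$ of $L$, and $A^x\not\leq L_0$ for all $x\in L\setminus L_0$.
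\end{definition}

In this situation $L$ is not a $p$-group, and
\begin{equation}\label{E:Generate}
L=\gen{A,A^x}=O^p(L)A=O^p(L)A^x\quad\text{for all }x\in L\setminus L_0.
\end{equation}

\begin{lemma}\label{L:Split}
Let $K=\gen{a,a'}$ act on a module $V$, where $a$ and $a'$ act quadratically. Let $C\leq C_V(K)$. Suppose that $K$ induces $\SL_2(p)$ on $V/C$ and that $V/C$ is a direct sum of natural modules. Then $C$ has a $K$-invariant complement in $V$.
\end{lemma}

\begin{proof}
The endomorphism $\omega:=(a-1)(a'-1)+(a'-1)(a-1)$ commutes with $a$ and $a'$. It is zero on $C$ and invertible on $V/C$. So $V=V\omega\oplus C$.
\end{proof}

\begin{lemma}\label{L:RankOne}
Let $L$ be $A$-minimal with $L_0$ as above, and let $V$ be an $L$-module with $[V,A,A]=0\neq[V,A]$. Suppose $V=\gen{W^L}$ for an $L_0$-invariant subspace $W$ of $C_V(A)$. Set $A_0:=C_A(V/C_V(L))$. Then $A_0<A$, and the following hold for every $a\in A\setminus A_0$.
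\begin{itemize}
\item[(a)] $C_V(a)=C_V(A)$.
\item[(b)] There is an $L$-conjugate $a'$ of $a$ such that $K:=\gen{a,a'}$ induces $\SL_2(p)$ on $V$. Moreover, for every $v\in V\setminus C_V(A)$ there is $v'\in v+C_V(A)$ such that $\gen{v',[v,a]}$ is a natural module for $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $C:=C_V(L)$, $\ov V:=V/C$ and $M:=\ov{C_V(A)}$. Let $x\in L\setminus L_0$. By \eqref{E:Generate} we have $V=W+[V,A]+[V,A^x]$ and $C=C_V(A)\cap C_V(A^x)$. As $A$ is quadratic, it follows that
\[\ov V=M\oplus M^x\quad\text{for every }x\in L\setminus L_0.\]
If $v\in C_V(A^x)$ and $[v,A]\leq C$, then $L$ centralizes $\ov v$. So $O^p(L)$ centralizes $v$, and $v\in C$ by \eqref{E:Generate}. The same holds with $A$ and $A^x$ interchanged. Hence $C_{\ov V}(L)=0$. Since $\ov V\neq 0$, this gives $A_0<A$.

\smallskip

\noindent\emph{Step~1:} We show:
\begin{equation}\label{E:Regular}
\text{If $u\in L$ centralizes $M$ and $\ov V/M$, but not $\ov V$, then $C_{\ov V}(u)=M$.}
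\end{equation}
Suppose $u$ centralizes $M$ and $\ov V/M$, and $C_{\ov V}(u)>M$. Let $y\in L\setminus L_0$. Then $\gen{u,A^y}$ centralizes a non-zero element of $M^y$. So it is a proper subgroup of $L$ and lies in $L_0^y$. Hence $u$ normalizes $\ov W^y$, and $[\ov W^y,u]\leq M^y\cap M=0$. As $u$ also centralizes $\ov W$, it centralizes $\ov V$. This proves \eqref{E:Regular} and thus (a).

\smallskip

\noindent\emph{Step~2:} Fix $a\in A\setminus A_0$ and $x\in L\setminus L_0$, and let $G$ be the group induced by $\gen{a,a^x}$ on $\ov V$. By \eqref{E:Regular}, $a-1$ and $a^x-1$ induce isomorphisms $M^x\to M$ and $M\to M^x$. Identifying $M^x$ with $M$ by the first of these, we may write
\[a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad a^x=\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}\]
with $\tau\in\GL(M)$. So $G\leq\SL_2(R)$ for $R:=\Fp[\tau]$. For a maximal ideal $\mathfrak m$ of $R$, let $G_{\mathfrak m}$ and $N_{\mathfrak m}$ be the image and the kernel of $G\to\SL_2(R/\mathfrak m)$. By Dickson's theorem \cite[Theorem~2.8.4]{Gor}, either $G_{\mathfrak m}=\SL_2(R/\mathfrak m)$, or $p=3$ and $G_{\mathfrak m}\cong\SL_2(5)$. We show that $N_{\mathfrak m}=1$ for all $\mathfrak m$.

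A non-trivial $p$-element of $G$ commuting with $a$ has the form $\left(\begin{smallmatrix}1&\rho\\0&1\end{smallmatrix}\right)$, and $\rho$ is invertible by \eqref{E:Regular}. So it does not lie in $N_{\mathfrak m}$. As $a$ normalizes a Sylow $p$-subgroup of $N_{\mathfrak m}$, it follows that $N_{\mathfrak m}$ is a $p'$-group. The intersection of all the $N_{\mathfrak m}$ is a $p$-group and hence trivial.

Assume first that no $G_{\mathfrak m}$ is solvable. Then $N_{\mathfrak m}$ maps into the centre of every $G_{\mathfrak m'}$, so it is a central $2$-subgroup of $G$. Since $G$ is generated by $p$-elements, $G$ is perfect. The Schur multiplier of $G_{\mathfrak m}$ has odd order, so $N_{\mathfrak m}=1$.

Assume now that some $G_{\mathfrak m}$ is solvable. Then $p=3$ and $G$ is $3$-solvable. So all the $G_{\mathfrak m}$ equal $\SL_2(3)$, and the only possible maximal ideals are $(\tau-1)$ and $(\tau+1)$. The product $aa^x$ has order $4$ modulo the first and order $6$ modulo the second. If both occurred, then $(aa^x)^4$ would be an element of $N_{(\tau-1)}$ of order divisible by $3$. So $R$ is local, and again $N_{\mathfrak m}=1$.

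\smallskip

\noindent\emph{Step~3:} By Step~2, $G$ has a unique involution, which acts as $-1$ on $\ov V$. Moreover, there is a conjugate $a'$ of $a$ in $\gen{a,a^x}$ such that $K:=\gen{a,a'}$ induces a group isomorphic to $\SL_2(p)$ on $\ov V$. This group contains $-1$, so $\ov V=C_{\ov V}(a)\oplus C_{\ov V}(a')$. Thus $a$ and $a'$ are given by matrices as in Step~2, with some $\tau'$ in place of $\tau$.

For a suitable integer $j$, the element $a(a')^j$ has order $4$ on $\ov V$, so its square is $-1$. Its trace over $\Fp[\tau']$ is $2+j\tau'$, which therefore vanishes by the Cayley--Hamilton theorem. Hence $\tau'$ is a scalar, and $\ov V$ is a direct sum of natural modules for $K$. By Lemma~\ref{L:Split}, $V=V_1\oplus C$ for a $K$-submodule $V_1$. Now $V=C_V(A)\oplus[V_1,a']$, and (b) holds if $v'$ is the component of $v$ in $[V_1,a']$.
\end{proof}

\section{Weakly closed subgroups}\label{S:WeaklyClosed}

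\textbf{Throughout this section assume that $\F$ does not contain $\A$.}

\smallskip

We introduce a property of elementary abelian subgroups which survives taking normal closures and which forces subgroups to commute. The third part of the following definition is recursive in the order of $V$.

\begin{definition}
Let $V\leq S$ be elementary abelian.
\begin{itemize}
\item $V$ is \emph{hyperbolic} if $|V|=p^2$ and $\SL(V)\leq\Aut_\F(V)$.
\item Let $1\neq A\leq\Aut_\F(V)$ act quadratically. Then $A$ is \emph{basic on $V$} if there is $A_0<A$ with the following property: for all $a\in A\setminus A_0$ and $v\in V\setminus C_V(A)$ there is $v'\in vC_V(A)$ such that $\gen{v',[v,a]}$ is hyperbolic.
\item Let $R$ be a $p$-subgroup of $\Aut_\F(V)$. Then $V$ is \emph{$R$-flexible} if, for every quadratic subgroup $1\neq A\leq R$, either $A$ is basic on $V$, or $V$ has a proper $A$-invariant subgroup which is $A$-flexible and not centralized by $A$.
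\end{itemize}
Here an $A$-invariant subgroup $U$ is called $A$-flexible if it is flexible for the group induced by $A$ on $U$. Similarly, for $T\leq N_S(V)$, the term $T$-flexible means $\Aut_T(V)$-flexible.
\end{definition}

The following facts are immediate from the definition. Flexibility passes to subgroups of $R$ and is preserved by $\F$-isomorphisms. Every $V$ is $1$-flexible. If $V$ is generated by $R$-invariant $R$-flexible subgroups, then $V$ is $R$-flexible.

\begin{lemma}\label{L:Commute}
Let $V$ and $U$ be elementary abelian subgroups of $S$ which normalize each other. If $V$ is $U$-flexible and $U$ is $V$-flexible, then $[V,U]=1$.
\end{lemma}

\begin{proof}
Choose a counterexample with $|V||U|$ minimal. As $[V,U]\leq V\cap U$, each of the two groups acts quadratically on the other. If $\Aut_U(V)$ is not basic on $V$, then we may replace $V$ by a proper subgroup and obtain a smaller counterexample. So $\Aut_U(V)$ is basic on $V$, and likewise $\Aut_V(U)$ is basic on $U$.

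Choose $u\in U$ and $v\in V$ inducing automorphisms outside the respective subgroups $A_0$. Then $v\notin C_V(U)$ and $u\notin C_U(V)$. Set $z:=[v,u]$. There are $v'\in vC_V(U)$ and $u'\in uC_U(V)$ such that $\gen{v',z}$ and $\gen{u',z}$ are hyperbolic. Since $[v',u']=z\in V\cap U$, the group $\gen{v',u'}$ is extraspecial of order $p^3$ and exponent $p$. So $\F$ contains $\A$, a contradiction.
\end{proof}

\begin{lemma}\label{L:Closure}
Let $V\leq S$ be elementary abelian, $H\leq\Aut_\F(V)$ and $R\in\Syl_p(H)$. Suppose $V=\gen{U^H}$ for an $R$-invariant $R$-flexible subgroup $U$. Then $V$ is flexible for every $p$-subgroup of $H$.
\end{lemma}

\begin{proof}
Choose a counterexample with $|H|$ minimal. By Sylow's theorem, $V$ is not $R$-flexible. We may take $U$ to be the largest $R$-invariant $R$-flexible subgroup of $V$. Then $U\neq V$, so $M:=N_H(U)$ is a proper subgroup of $H$, and $H$ is not a $p$-group. Clearly $N_H(R)\leq M$. By the minimality of $|H|$, every proper subgroup of $H$ containing $R$ lies in $M$.

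Write $\Omega$ for the set of $H$-conjugates of $U$. As $N_H(R)\leq M$, every Sylow $p$-subgroup of $H$ normalizes exactly one member of $\Omega$. Each member of $\Omega$ is flexible for every $p$-subgroup of its normalizer in $H$.

Choose a quadratic subgroup $1\neq A\leq R$ which is not basic on $V$ and which centralizes every proper $A$-invariant $A$-flexible subgroup of $V$. The conjugates of $A$ have the same properties.

\smallskip

\noindent\emph{Step~1:} We show:
\begin{equation}\label{E:Dagger}
\parbox{0.85\textwidth}{Let $A'$ be a conjugate of $A$ and $A'\leq H_1<H$. If $U'\in\Omega$ is normalized by a Sylow $p$-subgroup of $H_1$, then $A'$ centralizes every $H_1$-conjugate of $U'$.}
\end{equation}
Indeed, $\gen{(U')^{H_1}}$ is $A'$-flexible by the minimality of $|H|$. So it is different from $V$, and hence it is centralized by $A'$.

Taking $H_1=A$, we see that $A$ centralizes every member of $\Omega$ which it normalizes. In particular, $A$ centralizes $U$, and $A\not\leq O_p(H)$.

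\smallskip

\noindent\emph{Step~2:} We show that $U$ is the only member of $\Omega$ normalized by $A$. For a $p$-subgroup $P$ of $H$, write $P^*$ for the subgroup generated by the conjugates of $A$ in $P$. If the claim is false, we can choose a $p$-subgroup $J=J^*\neq1$ of maximal order which normalizes two different members $U_1,U_2$ of $\Omega$. By Step~1, $N:=N_H(J)$ is a proper subgroup of $H$. For $i=1,2$, choose $R_i\in\Syl_p(H)$ containing $J$ and normalizing $U_i$.

Suppose $J=R_i^*$ for one $i$, and thus for both. Then $R_1,R_2\leq N$. As $N$ is a proper overgroup of $R_1$, it normalizes $U_1$. So $R_2$ normalizes both $U_1$ and $U_2$, which is impossible.

Hence $J<R_i^*$ for $i=1,2$. If $N_{R_i}(J)^*=J$, then $N_{R_i}(J)$ would be self-normalizing in $R_i$, giving $J=R_i^*$. So $N_{R_i}(J)$ contains a conjugate $A_i$ of $A$ with $A_i\not\leq J$. By the choice of $J$, the only member of $\Omega$ normalized by $JA_i$ is $U_i$. Therefore, a Sylow $p$-subgroup of $N$ containing $JA_i$ normalizes $U_i$ and no other member of $\Omega$. By Sylow's theorem, $U_1$ and $U_2$ are conjugate under $N$. Now \eqref{E:Dagger} shows that $A_1$ centralizes $U_2$. So $JA_1$ normalizes $U_2$, a contradiction.

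\smallskip

\noindent\emph{Step~3:} Let $A\leq H_1<H$. A Sylow $p$-subgroup of $H_1$ containing $A$ normalizes some member of $\Omega$, which must be $U$ by Step~2. By \eqref{E:Dagger}, $A$ normalizes every $H_1$-conjugate of $U$, so $H_1\leq M$. Step~2 shows also that $A^x\not\leq M$ for $x\in H\setminus M$. Thus $H$ is $A$-minimal with maximal subgroup $M$. By Lemma~\ref{L:RankOne}, applied with $U$ in place of $W$, the group $A$ is basic on $V$. This contradicts the choice of $A$.
\end{proof}

For $T\leq S$, write $W(T)$ for the subgroup generated by all $T$-flexible elementary abelian normal subgroups of $T$. By Lemma~\ref{L:Commute}, $W(T)$ is elementary abelian, and hence it is $T$-flexible. It contains $\Omega_1(Z(T))$ and is invariant under $\Aut_\F(T)$.

\begin{lemma}\label{L:FClosure}
Let $P\leq S$ be fully normalized and $T:=N_S(P)$. Let $U\leq P$ be a $T$-flexible elementary abelian normal subgroup of $T$. Then $\gen{U^{\Aut_\F(P)}}$ is a $T$-flexible elementary abelian normal subgroup of $T$.
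\end{lemma}

\begin{proof}
The $\Aut_\F(P)$-conjugates of $U$ are normal in $P$ and $P$-flexible, so they commute by Lemma~\ref{L:Commute}. As $\Aut_T(P)\in\Syl_p(\Aut_\F(P))$, the assertion follows from Lemma~\ref{L:Closure}.
\end{proof}

\begin{prop}\label{P:WeaklyClosed}
Let $Y\leq W(S)$ be $\Aut_\F(W(S))$-invariant and $S$-flexible. Then $Y$ is weakly closed in $\F$.
\end{prop}

\begin{proof}
Let $\N$ be the set of subgroups $P$ with $Y\leq P\leq S$ such that $\Aut_\F(P)$ does not normalize $Y$. Note that $S\notin\N$ and $W(S)\notin\N$. By Alperin's fusion theorem \cite[Theorem~I.3.5]{AKO}, we have:
\begin{equation}\label{E:Alperin}
\parbox{0.85\textwidth}{If $Y\leq Q\leq S$ and some $\F$-morphism defined on $Q$ does not normalize $Y$, then a member of $\N$ contains an $\F$-conjugate of $Q$.}
\end{equation}
Suppose $Y$ is not weakly closed. Then $\N\neq\emptyset$. Choose $P\in\N$ such that $T:=N_S(P)$ has maximal order.

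We claim that every $Q\in\N$ with $N_S(Q)=T$ is fully normalized. Choose $\chi\in\Hom_\F(T,S)$ such that $Q\chi$ is fully normalized. If $Y\chi\neq Y$, then \eqref{E:Alperin} gives $E\in\N$ with $|N_S(E)|>|E|\geq|T|$, which is impossible. So $Y\chi=Y$ and $Q\chi\in\N$. Thus $|N_S(Q\chi)|\leq|T|$, and the claim follows.

Set $V:=\gen{Y^{\Aut_\F(P)}}$. By Lemma~\ref{L:FClosure}, $V$ is elementary abelian, normal in $T$ and contained in $W(T)$. Clearly $V\in\N$, so $N_S(V)=T$ and $V$ is fully normalized. Hence every element of $\Aut_\F(V)$ extends to an $\F$-automorphism of $C:=C_S(V)$. So $C\in\N$, $N_S(C)=T$, and $C$ is fully normalized.

As $W(T)$ is abelian, $W(T)\leq C$. By Lemma~\ref{L:FClosure} and the definition of $W(T)$, the group $\Aut_\F(C)$ normalizes $W(T)$. Hence $W(T)\in\N$. Since $N_S(T)$ normalizes $W(T)$, the choice of $T$ forces $T=S$. This contradicts $W(S)\notin\N$.
\end{proof}

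\begin{proof}[Proof of Theorem~\ref{T:WeaklyClosed}]
Apply Proposition~\ref{P:WeaklyClosed} with $Y=W(S)$.
\end{proof}

\section{Cubic action}\label{S:Cubic}

\textbf{Throughout this section assume $p\geq5$.}

\smallskip

We need the following known results.

\begin{theorem}\label{T:Known}
Let $G$ be a finite group and let $V$ be a faithful $\Fp G$-module.
\begin{itemize}
\item[(a)] If $G$ is $p$-solvable, then every element $b\in G$ of order $p$ with $[V,b,b,b]=0$ lies in $O_p(G)$.
\item[(b)] Suppose $V$ is simple and $F^*(G)$ is quasisimple. Let $B\neq 1$ be an elementary abelian $p$-subgroup of $G$ with $G=F^*(G)B$. If $[V,B,B]=0$ or $|V:C_V(B)|\leq|B|^2$, then $F^*(G)/Z(F^*(G))$ is a group of Lie type in characteristic $p$.
\end{itemize}
\end{theorem}

Part (a) is Theorem~B of Hall and Higman \cite{HH}, applied to the direct sum of the composition factors of $V$; note that $3<p-1$. The quadratic case of (b) is Thompson's theorem \cite{Tho71} (see also \cite{Che04}). The other case is contained in the classification of $2F$-modules by Guralnick and Malle \cite{GM02,GM04}, in which the examples not of Lie type in the defining characteristic occur only in characteristics $2$ and $3$.

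\begin{lemma}\label{L:Cubic}
Let $Y$ be an $\Fp$-space and let $H\leq\GL(Y)$ be irreducible with solvable $p$-fusion system. Let $B\neq1$ be an elementary abelian $p$-subgroup of $H$. Suppose there are subspaces $Z\leq Y_1\leq Y$ such that
\begin{itemize}
\item[(i)] $[Y,B]\leq Y_1$, $[Y_1,B]\leq Z$ and $[Z,B]=0$;
\item[(ii)] $C_Y(b)\leq Y_1$ for all $1\neq b\in B$; and
\item[(iii)] $|Y:Z|\leq|B|^2$.
\end{itemize}
Then every $1\neq b\in B$ lies in the image of a homomorphism $\SL_2(p)\to H$ for which $Y$ is a direct sum of simple modules of dimension at most $3$.
\end{lemma}

\begin{proof}
As $H$ is irreducible, $O_p(H)=1$. By (i) and Theorem~\ref{T:Known}(a),
\begin{equation}\label{E:HH}
\text{each $b\in B$ lies in $O_p(G)$ for every solvable $G\leq H$ containing $b$.}
\end{equation}
In particular, $B$ centralizes $F(H)$. If $b\in B$ did not normalize some component $K$ of $H$, then \eqref{E:HH} would fail for the group generated by $b$ and a Sylow $2$-subgroup of $K$. So $B$ normalizes every component.

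\smallskip

\noindent\emph{Step~1:} Let $K$ be a component with $[K,B]\neq1$. We show that $K$ is a quotient of $\SL_2(q)$ or $\SU_3(q)$ for a power $q$ of $p$.

By Clifford's theorem, $Y$ is a semisimple $K$-module. So $K$ acts non-trivially on a simple $KB$-submodule $V$ of $[Y,K]$. The group $C_{KB}(K)$ is the direct product of $Z(K)$ and a normal $p$-subgroup of $KB$, and the latter centralizes $V$. Hence $C_B(V)=C_B(K)$, and the image of $K$ is the generalized Fitting subgroup of $KB/C_{KB}(V)$. If $C_B(V)\neq1$, then $V\leq Y_1$ by (ii), so $B$ acts quadratically on $V$. If $C_B(V)=1$, then $|V:C_V(B)|\leq|B|^2$ by (i) and (iii). In either case, $K/Z(K)$ is of Lie type in characteristic $p$ by Theorem~\ref{T:Known}(b).

Let $T\in\Syl_p(K)$. The fusion system of $H$ is solvable, so $T$ has a non-trivial abelian subgroup which is strongly closed in $\F_T(K)$. This subgroup is normal in $\F_T(K)$, and so it is normalized by every proper parabolic subgroup of $K$ containing $T$ (cf.\ \cite[Section~I.4]{AKO}). As $O_p(K)=1$, these parabolic subgroups do not generate $K$. Hence $K$ has Lie rank one, and the claim follows since $p\geq5$.

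\smallskip

\noindent\emph{Step~2:} Fix $1\neq b\in B$, and let $K$ be as in Step~1. We may choose $T$ to be normalized by $b$. By \eqref{E:HH}, $b$ centralizes $N_K(T)/T$. The outer automorphisms of $K$ of order $p$ are represented by field automorphisms, and these act non-trivially on $N_K(T)/T$. So $b$ acts on $K$ as conjugation by an element $b_K\in K$ with $b_K^p=1$.

The element $b^{-1}\prod_K b_K$, where $K$ runs over the components not centralized by $B$, centralizes $F^*(H)$. So it lies in the $p'$-group $Z(F^*(H))$, and it follows that $b=\prod_Kb_K$.

Let $u\in\SL_2(p)$ have order $p$. For each $K$, there is a homomorphism $\varphi_K\colon\SL_2(p)\to K$ with $u\varphi_K=b_K$. Indeed, the non-trivial unipotent elements of $\SL_2(q)$ form one class under $\GL_2(q)$. Those of $\SU_3(q)$ form two classes under $\mathrm{GU}_3(q)$, which meet subgroups $\SL_2(p)$ and $\Omega_3(p)$ respectively. The product of the $\varphi_K$ is a homomorphism $\SL_2(p)\to H$ mapping $u$ to $b$.

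\smallskip

\noindent\emph{Step~3:} We use standard facts about $\Fp\SL_2(p)$-modules (see \cite{Alp}). The element $u$ has a single Jordan block on each simple module. So by (i), the composition factors of $Y$ have dimension at most $3$.

A non-split extension of two simple modules has dimension $p-1$ or $p+1$. By the Green correspondence, its restriction to the normalizer of $\gen u$ is the direct sum of a projective module and an indecomposable module, and $u$ has a single Jordan block on the latter. So $u$ has a Jordan block of size at least $p-1\geq4$ on such an extension. By (i), no such extension is a section of $Y$. Hence $Y$ is semisimple.
\end{proof}

\section{Proofs of the main results}\label{S:Proofs}

\subsection{Weakly closed subgroups which are not normal}

The following proposition holds for all odd primes.

\begin{prop}\label{P:NotNormal}
Suppose $\F$ does not involve $\A$. Let $Y\leq S$ be elementary abelian and weakly closed, but not normal in $\F$. Then there are subgroups $Z<Y_1<Y$ and an elementary abelian subgroup $B\leq S$ with $B\cap Y=Z<B$ such that the following hold.
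\begin{itemize}
\item[(a)] $[Y,B]\leq Y_1$, $[Y_1,B]\leq Z$ and $|Y:Z|\leq|B:Z|^2$. Moreover, $[w,b]\neq1$ for all $w\in Y\setminus Y_1$ and $b\in B\setminus Z$.
\item[(b)] Let $w\in Y\setminus Y_1$ and $b\in B\setminus Z$. Then there is $b'\in bY_1$ of order $p$ such that $X_0:=\gen{b',[w,b]}$ has the following property. If $[w,b,b]=1$, then $X_0$ is hyperbolic. Otherwise, $X_0$ is extraspecial of order $p^3$ and $C_{\Aut(X_0)}(Z(X_0))\leq\Aut_\F(X_0)$.
\end{itemize}
\end{prop}

\begin{proof}
Set $\F_0:=N_\F(Y)$, and let $\N$ be the set of subgroups $P\leq S$ with $\Aut_\F(P)\neq\Aut_{\F_0}(P)$. By Alperin's fusion theorem, $\N\neq\emptyset$. Choose $P\in\N$ first with $|P\cap Y|$ maximal, and then with $|N_Y(P)|$ maximal. Set
\[Y_1:=P\cap Y\quad\text{and}\quad A:=N_Y(P).\]
As $Y$ is weakly closed, $Y\not\leq P$, and thus $Y_1<A$.

\smallskip

\noindent\emph{Step~1:} Morphisms in $\F_0$ preserve the order of the intersection with $Y$. So Alperin's fusion theorem and the choice of $P$ give:
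\begin{equation}\label{E:Max}
\text{Every $\F$-morphism whose domain $Q$ satisfies $|Q\cap Y|>|Y_1|$ lies in $\F_0$.}
\end{equation}
This applies to $Q=N_S(P)$, so we may assume that $P$ is fully normalized. Set $\Gamma:=\Aut_\F(P)$ and $\Gamma_0:=\Aut_{\F_0}(P)$. Then $\Gamma_0$ normalizes $Y_1$ and contains the Sylow $p$-subgroup $\Aut_S(P)$ of $\Gamma$. We claim:
\begin{equation}\label{E:Unique}
\text{If $a\in A\setminus Y_1$ and $g\in\Gamma$ with $(c_a)^g\in\Gamma_0$, then $g\in\Gamma_0$.}
\end{equation}
After multiplying $g$ by an element of $\Gamma_0$, we may assume $(c_a)^g\in\Aut_S(P)$. Then $g$ extends to $P\gen a$, and \eqref{E:Max} gives $g\in\Gamma_0$.

Set $\hat A:=\Aut_A(P)$, and choose $L\leq\Gamma$ minimal subject to $\hat A\leq L\not\leq\Gamma_0$. By \eqref{E:Unique}, $L$ is $\hat A$-minimal with maximal subgroup $L_0:=L\cap\Gamma_0$. Fix $x\in L\setminus L_0$ and set
\[B:=Y_1^x,\qquad X:=Y_1B,\qquad Z:=Y_1\cap B.\]
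Both $Y_1$ and $B$ are elementary abelian normal subgroups of $P$. So $X'\leq Z\leq Z(X)$, $X$ has exponent $p$, and $X/Z=Y_1/Z\times B/Z$. Moreover, $[P,\hat A]\leq Y_1$ and $[Y_1,\hat A]=1$. As $L=\gen{\hat A,\hat A^x}$, the group $L$ normalizes $X$ and centralizes $P/X$ and $Z$. Since $L$ is not a $p$-group, it acts non-trivially on $X/Z$. In particular $Z<Y_1$, and $N_L(Y_1)=L_0$.

\smallskip

\noindent\emph{Step~2:} Suppose $b\in B$ and $[b,A]\leq Z$. Then $L$ centralizes $bZ$, so $O^p(L)$ centralizes $b$. By \eqref{E:Generate}, $L$ centralizes $b$, and thus $b=b^{x^{-1}}\in Y_1\cap B=Z$. This shows that $C_{X/Z}(\hat A)=Y_1/Z$. Conjugating by $x$, we get $C_{X/Z}(\hat A^x)=B/Z$, and so $C_{X/Z}(L)=1$.

If $a\in A$ centralizes $X/Z$, then $c_a\in N_L(B)=L_0^x$, so $a\in Y_1$ by \eqref{E:Unique}. We can therefore apply Lemma~\ref{L:RankOne} with $V=X/Z$ and $W=Y_1/Z$ to every element $c_a$ with $a\in A\setminus Y_1$. This yields:
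\begin{equation}\label{E:Natural}
\parbox{0.85\textwidth}{Let $a\in A\setminus Y_1$ and $b\in B\setminus Z$. Then $[b,a]\notin Z$. Moreover, there are $b_1\in bY_1$ and a subgroup $K\leq L$, generated by $c_a$ and an $L$-conjugate of $c_a$, such that $K$ normalizes $X_1:=\gen{b_1,[b,a]}Z$ and induces $\SL_2(p)$ on the group $X_1/Z$ of order $p^2$.}
\end{equation}

\smallskip

\noindent\emph{Step~3:} We show that $A=Y$. As $L$ does not normalize $X\cap Y=Y_1$, we have $X\in\N$. Since $A$ normalizes $X$, the choice of $P$ gives $N_Y(X)=A$.

Suppose $A<Y$. Choose $w\in Y\setminus A$ with $[w,X]\leq A$. As $w$ does not normalize $X$, there is $b\in B$ with $a:=[w,b]\in A\setminus Y_1$. Let $b_1$, $K$ and $X_1$ be as in \eqref{E:Natural}. Since $Y$ is abelian, $w$ centralizes $Z$ and $[b,a]$, and $b_1^w=b_1a^{-1}$. The group $\gen{b_1,a}Z/Z$ is extraspecial of order $p^3$ and exponent $p$, with centre $\gen{[b,a]}Z/Z$. It has the different maximal subgroups $X_1/Z$ and $X_1^w/Z$. The group $K$ and its conjugate under $c_w$ centralize $Z$ and induce $\SL_2(p)$ on these two subgroups. So $\F$ involves $\A$, a contradiction.

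\smallskip

\noindent\emph{Step~4:} As $A=Y$, we have $[Y,B]\leq Y_1$. For $b\in B\setminus Z$, the map $w\mapsto[w,b]Z$ embeds $Y/Y_1$ into $Y_1/Z$ by \eqref{E:Natural}. Since $|Y_1:Z|=|B:Z|$, part (a) follows.

Let $w$ and $b$ be as in (b), and apply \eqref{E:Natural} with $a=w$. We have $X_1'=\gen{[w,b,b]}\leq Z$. The two generators of $K$ act quadratically on the elementary abelian group $X_1/X_1'$. By Lemma~\ref{L:Split}, $Z/X_1'$ has a $K$-invariant complement $X_0/X_1'$ in $X_1/X_1'$. As $w$ centralizes $Z$, the group $X_0$ contains $[X_1,w]$ and thus $[w,b]$. It also contains some $b'\in b_1Z$, and then $X_0=\gen{b',[w,b]}$.

Now $K$ centralizes $X_1'$ and induces $\SL_2(p)$ on $X_0/X_1'$. If $X_1'=1$, this means that $X_0$ is hyperbolic. Otherwise $X_0$ is extraspecial of order $p^3$, and every automorphism of $X_0$ centralizing $X_0/X_1'$ is inner. So (b) holds.
\end{proof}

\subsection{Solvability}

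\begin{lemma}\label{L:Necessary}
If $\F$ is solvable, then $\F$ involves neither $\A$ nor $\B$.
\end{lemma}

\begin{proof}
Suppose $\F$ involves $\X\in\{\A,\B\}$, with $D=P/N$ as in Definition~\ref{D:Involve}. Let $1=T_0\leq\dots\leq T_n=S$ be a series of strongly closed subgroups with abelian factors. Choose $i$ minimal with $T_i\cap P\not\leq N$. Then $E:=(T_i\cap P)N/N$ is a non-trivial abelian normal subgroup of $D$, so it contains $Z(D)$. For $N\leq P_0\leq P$ we have $E\cap(P_0/N)=(T_i\cap P_0)N/N$. Hence $E$ is strongly closed in $\X$.

We use the notation of Definition~\ref{D:AB}. If $\X=\A$, then $E$ contains $V_1$ and $V_2$. If $\X=\B$, then $E$ contains $V$, and hence also $X$. In both cases $E=D$ is non-abelian, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemma~\ref{L:Necessary}, it remains to show that $\F$ is solvable if it involves neither $\A$ nor $\B$. We use induction on $|S|$ and may assume $S\neq1$.

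Let $Y$ be a minimal non-trivial $\Aut_\F(W(S))$-invariant subgroup of $W(S)$. Then $Y$ is generated by the $\Aut_\F(W(S))$-conjugates of $Y\cap Z(S)$. So $Y$ is $S$-flexible by Lemma~\ref{L:FClosure}, and weakly closed by Proposition~\ref{P:WeaklyClosed}.

Suppose $Y$ is normal in $\F$. Then $\F/Y$ is saturated and involves neither $\A$ nor $\B$, so it is solvable by induction. Preimages of strongly closed subgroups of $\F/Y$ are strongly closed in $\F$, and so $\F$ is solvable. We may thus assume that $Y$ is not normal in $\F$, and we will derive a contradiction.

\smallskip

The group $H:=\Aut_\F(Y)$ is irreducible on $Y$ and has $\Aut_S(Y)\cong S/C_S(Y)$ as a Sylow $p$-subgroup. Let $C_S(Y)\leq Q\leq S$. By the extension axiom, every element of $H$ normalizing $\Aut_Q(Y)$ extends to an $\F$-automorphism of $Q$, and this automorphism normalizes $C_S(Y)$. Hence the fusion system of $H$ involves neither $\A$ nor $\B$. It is therefore solvable by induction.

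Let $Z$, $Y_1$ and $B$ be as in Proposition~\ref{P:NotNormal}. By part (a) of that proposition, $\Aut_B(Y)\cong B/Z$ satisfies the hypothesis of Lemma~\ref{L:Cubic}. Fix $b\in B\setminus Z$. Then $c_b$ lies in a homomorphic image $K\leq H$ of $\SL_2(p)$ for which $Y$ is a direct product of simple modules of dimension at most $3$. One of these, say $V$, is not contained in $Y_1$. Choose $w\in V\setminus Y_1$. As $[w,b]\neq1$, the module $V$ has dimension $2$ or $3$. Since $[V,b]\leq Y_1$ and $b$ has a single Jordan block on $V$, we have
\[V=\gen{w,[w,b],[w,b,b]}.\]
Let $b'$ and $X_0$ be as in Proposition~\ref{P:NotNormal}(b). The elements $b$ and $b'$ act in the same way on $Y$. Set $D:=V\gen{b'}$, and note that $X_0=[V,b']\gen{b'}$.

If $|V|=p^2$, then $D$ is extraspecial of order $p^3$ and exponent $p$, and $V$ and $X_0$ are different hyperbolic maximal subgroups of $D$. So $\F$ contains $\A$.

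If $|V|=p^3$, then $K$ induces the group $\Omega$ of Definition~\ref{D:AB} on $V$, and $\Aut_\F(X_0)$ contains $C_{\Aut(X_0)}(Z(X_0))$. So $\F$ contains $\B$. Both cases contradict our assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Main}]
\textbf{(a)} By Theorem~\ref{T:Main}, $\F$ is solvable. So $\F$ is constrained by \cite{Cra10}, and it is realized by a finite group by \cite[Theorem~4.3]{BCGLO}. Let $(\Lc,\Delta,S)$ be a linking locality over $\F$. The subgroup $Q:=O_p(\F)$ is centric and radical, so $Q\in\Delta$ and $N_\Lc(Q)$ is a finite group. By \cite[Proposition~5]{Hen19}, $\Lc=N_\Lc(Q)$.

\smallskip

\textbf{(b)} This follows from (a).

\smallskip

\textbf{(c)} By (b), $\F$ involves $\A$ or $\B$ in some section $P/N$. Applying a suitable morphism defined on $N_S(N)$, we may assume that $N$ is fully normalized. Then $N_\F(N)$ involves $\A$ or $\B$, so it is not solvable by Lemma~\ref{L:Necessary}. Hence $N=1$.
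\end{proof}

\begin{remark}\label{R:Sharp}
Both obstructions are needed in Theorem~\ref{T:Main}. The fusion system of $\PSL_3(p)$ contains $\A$, and it is defined over a group too small to involve $\B$.

Conversely, let $\F$ be the fusion system of $\PSp_4(p)$ over $D$, with essential subgroups $V$ and $X$. It contains $\B$. The non-abelian sections of $D$ of order $p^3$ are $D/Z(D)$ and the maximal subgroups different from $V$. Among the maximal subgroups of $D/Z(D)$, only $X/Z(D)$ admits $\SL_2(p)$ in the sense of Definition~\ref{D:Involve}. Moreover, every subgroup of order $p^2$ containing $Z(D)$ contains both transvections and non-trivial elements which are not transvections, so it is not hyperbolic. Hence $\F$ does not involve $\A$.
\end{remark}

\end{document}
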